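# Exact minimax constants and a phase transition in multiplicative deconvolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenner Miguel, Comte and Johannes obtained the rate $n^{-2s/(2s+2\gamma+1)}$ for estimating a density of Mellin–Sobolev smoothness $s$ under multiplicative errors of smoothness $\gamma$. We find the exact asymptotic minimax constant for all real $s,\gamma>0$, all radii and all power weights, with no support condition on the error. One data-driven estimator attains it. Our lower bound uses a growth condition on the derivative of the error's Mellin transform. For the weight of the original paper, we show that the exponent in this condition is optimal: beyond it, the minimax rate can be polynomially faster than $n^{-2s/(2s+2\gamma+1)}$.

## 1. Introduction

### 1.1 Setting

We observe i.i.d. copies $Y_1,\dots,Y_n$ of $Y=XU$, where $X,U>0$ are independent. The law of $U$ is known and $X$ has an unknown density $f$. Fix $c\in\mathbb R$, and put $a=c-1$, $\langle t\rangle=(1+t^2)^{1/2}$ and
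$$\|f\|_{(c)}^2=\int_0^\infty f^2x^{2c-1}dx,\qquad \mathcal Mf(t)=\int_0^\infty x^{a+it}f\,dx,\qquad m_x(t)=\mathbb EU^{x+it},\qquad m=m_a .$$
For $s,L,\kappa>0$, let $\mathcal F$ be the set of densities with
$$\frac1{2\pi}\int\langle t\rangle^{2s}|\mathcal Mf(t)|^2dt\le L,\qquad \mathbb EX^{2a}\le\kappa .$$
When $c=1$ we take $\kappa=1$, so the moment condition is void. Set
$$R_n^*=\inf_{\tilde f}\sup_{f\in\mathcal F}\mathbb E\|\tilde f-f\|_{(c)}^2,\qquad \sigma^2=\kappa\,\mathbb EU^{2a}.$$
Throughout we assume:

**(A)** $\mathbb EU^{2a}<\infty$, and $|m(t)|\asymp\langle t\rangle^{-\gamma}$ on $\mathbb R$ for some $\gamma>0$.

For $c=1$ this is condition [G1] of [1].

### 1.2 Previous results

Brenner Miguel, Comte and Johannes [1] treat $c=1$. They prove an oracle inequality with factor 4 for a penalised spectral cut-off, assuming $\sup_y yf_Y(y)<\infty$. They deduce the adaptive rate $n^{-2s/(2s+2\gamma+1)}$ for $\gamma>1/2$. Their lower bound matches up to a constant. It requires integer $s$ and $\gamma$, large $L$, $U\le1$, and $|m_{-1/2}(t)|\asymp\langle t\rangle^{-\gamma}$.

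Brenner Miguel [2] extends this to other weights and to several dimensions, with the same kind of restrictions in the lower bound. His oracle inequality has factor 3 and penalty constant at least 144. It requires $\mathbb EY^{7a}<\infty$ and a sup-norm bound. Later work treats unknown error laws and linear functionals [3, 4], again up to constants.

For $c=1$, taking logarithms gives additive deconvolution on $\mathbb R$. Its classical lower bounds assume conditions on derivatives of the error's characteristic function [5], as does the pointwise multiplicative theory [6]. Exact constants are known for Gaussian sequence models [7, 8], direct observations [9, 10, 11] and supersmooth errors [12, 13]. I know of no exact constant under (A), even for $c=1$.

### 1.3 New results

The linear estimator with Mellin transform $\lambda(t)\,n^{-1}\sum_iY_i^{a+it}/m(t)$ has risk at most
$$\mathcal R_n(\lambda,f)=\frac1{2\pi}\int\Big[(1-\lambda)^2|\mathcal Mf|^2+\frac{\sigma^2\lambda^2}{n|m|^2}\Big]dt .$$
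Let $\Lambda_n$ be the set of even functions $\lambda:\mathbb R\to[0,1]$ that are nonincreasing in $|t|$ and vanish for $|t|>n$. It contains the cut-offs used in [1]. Section 2 defines an estimator $f_n^\star$ that does not depend on $s$, $L$ or $\kappa$.

**Theorem 1 (oracle inequality).** Assume (A), and $\mathbb EU^{qa}<\infty$ for some $q>2$. For every $\varepsilon>0$ there is a constant $C$, depending only on $\varepsilon,\kappa,c$ and the law of $U$, such that
$$\mathbb E\|f_n^\star-f\|_{(c)}^2\le(1+\varepsilon)\inf_{\lambda\in\Lambda_n}\mathcal R_n(\lambda,f)+\frac Cn$$
for all $n\ge4$ and all densities $f$ with $\|f\|_{(c)}<\infty$ and $\mathbb EX^{2a}\le\kappa$.

For $c=1$ all moment conditions are void, and $C$ does not depend on $f$.

The lower bound uses one of the following conditions.

**(D$_\alpha$)** (for $c=1$, with $\alpha\ge0$). For large $|t|$, $m$ is $C^1$ and $|m'(t)|\le C|t|^{\alpha-\gamma}$.

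**(D)** (for $c\ne1$). For $x\in\{0,a\}$, $m_x$ is $C^1$ and $|m_x(t)|+|m_x'(t)|\le C\langle t\rangle^{-\gamma}$.

Define $k_n$ and $P_n$ by Pinsker's equations:
$$\frac{\sigma^2}{\pi n}\int_0^{k_n}\frac{t^s(k_n^s-t^s)}{|m(t)|^2}dt=L,\qquad P_n=\frac{\sigma^2}{\pi n}\int_0^{k_n}\frac{1-(t/k_n)^s}{|m(t)|^2}dt. \tag{1}$$
Put $\beta=2\gamma+1$. By (A), $k_n\asymp n^{1/(2s+\beta)}$ and $P_n\asymp k_n^\beta/n\asymp n^{-2s/(2s+\beta)}$.

**Theorem 2 (exact constant).** Assume (A). If $c=1$, assume (D$_\alpha$) for some $\alpha<2s$. If $c\neq1$, assume (D). Then
$$R_n^*=(1+o(1))P_n .$$
If also $\mathbb EU^{qa}<\infty$ for some $q>2$, then $\sup_{f\in\mathcal F}\mathbb E\|f_n^\star-f\|_{(c)}^2=(1+o(1))R_n^*$.

If $\int_0^x|m|^{-2}\sim Ax^\beta/\beta$, integration by parts in (1) gives
$$P_n\sim\frac1\beta\big[(2s+\beta)L\big]^{\frac\beta{2s+\beta}}\Big(\frac{A\sigma^2s}{\pi(s+\beta)\,n}\Big)^{\frac{2s}{2s+\beta}} .$$
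For example, take $c=1$ and $U$ uniform on $[0,1]$ (multiplicative censoring). Then $\beta=3$ and $A=1$. For $U$ uniform on $[1-u,1+u]$, we get $\beta=3$ and $A=u$.

The error laws in the univariate lower bounds of [1, 2] satisfy (D$_0$) or (D). Indeed, there $U\le1$ and $|m_{x_0}(t)|\le C\langle t\rangle^{-\gamma}$ for some $x_0\in\{-\frac12,-1\}$ with $x_0<\min(0,a)$. By Phragmén–Lindelöf, $(z+2)^\gamma\,\mathbb EU^z$ is bounded on $\operatorname{Re}z\ge x_0$. Cauchy's estimate then gives the derivative bounds.

**Theorem 3 (the threshold $2s$ is optimal).** Let $c=1$ and $0<\alpha<2\gamma-1$. There is an error density satisfying (A) and (D$_\alpha$), for which $|t|^\gamma|m(t)|$ has a positive limit, with the following property. For all $0<s<\alpha/2$, $L>0$, $\varepsilon>0$ and all large $n$,
$$n^{-\frac{2s}{4s+2\gamma+1-\alpha}-\varepsilon}\le R_n^*\le C\Big(\frac{\log n}n\Big)^{\frac{2s}{4s+2\gamma+1-\alpha}} .$$

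Thus (A) alone does not determine the minimax rate. For $s=1$, $\gamma=3$ and $\alpha=4$, the exponent is $2/7$ instead of $2/9$. I do not determine the constant at $\alpha=2s$, or the subpolynomial factor in Theorem 3.

### 1.4 Logarithmic coordinates

Write $\hat u(t)=\int e^{itv}u(v)\,dv$. Let $\varphi$ be the density of $\log X$, and put $h(v)=e^{av}\varphi(v)=e^{cv}f(e^v)$. Then $\|f\|_{(c)}=\|h\|_2$ and $\mathcal Mf=\hat h$. The smoothness constraint reads $\|h\|_{H^s}^2\le L$.

Let $G$ be the law of $\log U$ and $G_x(du)=e^{xu}G(du)$, so that $\hat G_x=m_x$.

## 2. The estimator and the proof of Theorem 1

We combine blockwise Stein shrinkage [8, 10, 11] with a test on subsamples, in the spirit of median-of-means. The test replaces exponential inequalities, which are unavailable under second moments.

For integers $0\le j\le\sqrt n$, put
$$B_j=\{t: j^2\le|t|<(j+1)^2\},\qquad \Delta_j=\frac1{2\pi}\int_{B_j}|m|^{-2},\qquad r_j=\lceil\log(j+2)\rceil,\qquad \tau_j=\frac{\Delta_j}{nr_j}.$$
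Fix $j$ and drop it from the notation. We work in the real Hilbert space of functions on $B$ satisfying $\xi(-t)=\overline{\xi(t)}$, with inner product $(\xi,\xi')=\frac1{2\pi}\int_B\xi\overline{\xi'}$. Let $\xi_i(t)=Y_i^{a+it}/m(t)$, and define
$$\bar\xi=\frac1n\sum_i\xi_i,\qquad \tilde b(I)=\frac1{|I|(|I|-1)}\sum_{i\ne l\in I}(\xi_i,\xi_l),\qquad \tilde b=\tilde b(\{1,\dots,n\}),\qquad \tilde w=\frac{\tilde b_+}{\|\bar\xi\|^2},$$
with $0/0=0$. Fix disjoint index sets $I_1,\dots,I_r$ of size $\lfloor n/r\rfloor$. This size is at least 2 when $n\geq4$. Let
$$\mathcal E=\Big\{\min_{l\le r}\tilde b(I_l)>\tau\Big\}.$$
**The estimator $f_n^\star$ has Mellin transform $\mathbf 1_{\mathcal E}\tilde w\bar\xi$ on each of these blocks, and $0$ elsewhere.**

Let $\mu=\mathbb E\xi_1=\hat h|_B$, and let $\Sigma$ be the covariance operator of $\xi_1$. Put
$$b=\|\mu\|^2,\qquad V=\frac{\sigma^2\Delta}n,\qquad R^\circ=\frac{bV}{b+V}=\min_w\{(1-w)^2b+w^2V\}.$$
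Clearly $\operatorname{tr}\Sigma\le nV$.

**Lemma 1.** There are $C,\epsilon>0$, independent of $f$, such that $\|\Sigma\|_{HS}\le\eta\,nV$, where $\eta=\eta_j=\min\{1,C(1+j)^{-\epsilon}\}$.

*Proof.* The bound with $\eta=1$ follows from the trace bound. Next, $\|\Sigma\|_{HS}^2\le\mathbb E(\xi_1,\xi_2)^2$. We have $|\mathbb EY^{2a+iy}|\le\kappa|m_{2a}(y)|$, and $|m|^{-2}\le C\Delta/|B|$ on $B$. Therefore
$$\mathbb E(\xi_1,\xi_2)^2=\frac1{4\pi^2}\iint_{B^2}\frac{|\mathbb EY^{2a+i(t-t')}|^2}{|m(t)m(t')|^2}\,dt\,dt'\le\frac{C(nV)^2}{|B|^2}\iint_{B^2}|m_{2a}(t-t')|^2dt\,dt' .$$
The set $B$ is a union of two intervals of length $\ell=2j+1$. It suffices to show that $\int_I|m_{2a}|^2\le C\ell^{1-2\epsilon}$ for every interval $I$ of length $\ell$.

Let $\omega_x=\sup_yG_x([y-1/\ell,y+1/\ell])$. The Fejér kernel $F(y)=\int(1-|t|)_+e^{ity}dt$ is nonnegative, and is at least $1/2$ on $[-1,1]$. Hence
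$$\omega_a\le2\sup_y\int F(\ell(u-y))\,G_a(du)\le\frac2\ell\int_{-\ell}^\ell|m|\le C\ell^{-\min(\gamma,1/2)}.$$
Hölder's inequality and $\mathbb EU^{qa}<\infty$ give $\omega_{2a}\le C\omega_a^{(q-2)/(q-1)}$. Finally, for $t_0\in I$,
$$\int_I|m_{2a}|^2\le2\int F\Big(\frac{t-t_0}\ell\Big)|m_{2a}(t)|^2dt\le4\pi\ell\iint(1-\ell|u-u'|)_+\,G_{2a}(du)\,G_{2a}(du')\le C\ell\,\omega_{2a}.\qquad\square$$

**Lemma 2.** The block risk $R=\mathbb E\|\mathbf 1_{\mathcal E}\tilde w\bar\xi-\mu\|^2$ satisfies
$$R\le b+2\eta V\,\mathbb P(\mathcal E)^{1/2}, \tag{2}$$
$$R\le R^\circ+6\sqrt\eta\,V+b\,\mathbb P(\mathcal E^c). \tag{3}$$

*Proof.* Put $Z=\bar\xi-\mu$ and $Q=\frac1{n(n-1)}\sum_{i\ne l}(\xi_i-\mu,\xi_l-\mu)$. Then $\tilde b=b+2(Z,\mu)+Q$. The variables $(Z,\mu)$ and $Q$ are centred and uncorrelated, and
$$\mathbb E(Z,\mu)^2=\frac{(\Sigma\mu,\mu)}n\le\eta bV,\qquad \mathbb EQ^2=\frac{2\|\Sigma\|_{HS}^2}{n(n-1)}\le4\eta^2V^2. \tag{4}$$
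Also $\tilde b=\|\bar\xi\|^2-\tilde V$, where $\tilde V=\frac1{n(n-1)}\sum_i\|\xi_i-\bar\xi\|^2$ and $\mathbb E\tilde V=\mathbb E\|Z\|^2\le V$. In particular $\tilde w\in[0,1]$.

Expanding the square gives
$$\mathcal L(w):=\|w\bar\xi-\mu\|^2=b+\big[w^2\|\bar\xi\|^2-2w\tilde b\big]+2w\big((Z,\mu)+Q\big).$$
The bracket is minimised over $[0,1]$ at $\tilde w$, where it equals $-\tilde w\tilde b$. Hence $\mathcal L(\tilde w)=b+\tilde w(Q-b)$. The block loss is therefore at most $b+\mathbf 1_{\mathcal E}|Q|$, which gives (2).

Now let $w_0=b/(b+V)$, so that $\mathbb E\mathcal L(w_0)\le R^\circ$. The minimising property of $\tilde w$ and the centring give
$$\mathbb E\mathcal L(\tilde w)\le R^\circ+\mathbb E[(2\tilde w-1)Q]-2\,\mathbb E[(1-\tilde w)(Z,\mu)].$$
The middle term is at most $2\eta V$. Since $(1-\tilde w)\|\bar\xi\|^2\le\tilde V$, we have $(1-\tilde w)\sqrt b\le\tilde V^{1/2}+\|Z\|$. By Cauchy–Schwarz and (4), the last term is at most $4\sqrt\eta\,V$. This gives (3). $\square$

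**Proof of Theorem 1.** Put $u=\sigma^2r^2\eta$ and note that $V=\sigma^2r\tau$. The computation (4), with sample size $\lfloor n/r\rfloor\ge n/(2r)$, gives
$$\operatorname{Var}\tilde b(I_l)\le8ub\tau+16u^2\tau^2 .$$
If $b\ge2\tau$, Chebyshev's inequality and a union bound give $b\,\mathbb P(\mathcal E^c)\le32r(u+u^2)\tau$. Otherwise $b\,\mathbb P(\mathcal E^c)\le2\tau$. Since $\eta_j$ decays polynomially and $r_j$ grows logarithmically, (3) yields
$$R\le R^\circ+CV/r\qquad\text{for every }j. \tag{5}$$
We distinguish three cases.

- If $b\ge V/\sqrt r$, then $R^\circ\ge V/(1+\sqrt r)$. So (5) gives $R\le(1+C/\sqrt r)R^\circ$.
- If $\tau/2<b<V/\sqrt r$, then $b\le(1+1/\sqrt r)R^\circ$. So (2) gives $R\le(1+4\sigma^2r\eta)b\le(1+C/\sqrt r)R^\circ$.
- If $b\le\tau/2$ and $b<V/\sqrt r$, Chebyshev's inequality and independence give $\mathbb P(\mathcal E)\le(16u+64u^2)^r$. So (2) gives $R\le(1+1/\sqrt r)R^\circ+2V(16u+64u^2)^{r/2}$.

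The sequence $(16u_j+64u_j^2)^{r_j/2}$ decays faster than every power of $j$, while $\Delta_j$ grows polynomially. Use (5) for the finitely many $j$ with $C/\sqrt{r_j}>\varepsilon$, and the three cases for the others. Summing over blocks,
$$\mathbb E\|f_n^\star-f\|_{(c)}^2\le(1+\varepsilon)\mathcal R_n(\bar\lambda,f)+C_\varepsilon/n \tag{6}$$
for every $\bar\lambda$ that is constant on each $B_j$ and vanishes on $B_j$ for $j>\sqrt n$.

Given $\lambda\in\Lambda_n$, take $\bar\lambda=\lambda(j^2)$ on $B_j$. Then $\lambda\le\bar\lambda\le1$, so the bias term does not increase.

For the variance term, let $\Delta(x)=\frac1{2\pi}\int_{-x}^x|m|^{-2}$. By (A),
$$\Delta((\sqrt x+1)^2)\le(1+\varepsilon)\Delta(x)+C_\varepsilon\qquad(x\ge0).$$
If the level set $\{\lambda^2>y\}$ has endpoints $\pm x$, then $\{\bar\lambda^2>y\}\subset\{|t|\le(\sqrt x+1)^2\}$. Integrating over $y\in(0,1)$ gives $\mathcal R_n(\bar\lambda,f)\le(1+\varepsilon)\mathcal R_n(\lambda,f)+C_\varepsilon/n$. Together with (6), this proves the theorem after renaming $\varepsilon$. $\square$

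**Upper bounds in Theorem 2.** Take $\lambda=(1-|t/k_n|^s)_+$. On $\mathcal F$, its bias term is at most $Lk_n^{-2s}$. By (1),
$$Lk_n^{-2s}=\frac{\sigma^2}{2\pi n}\int\lambda(1-\lambda)|m|^{-2}.$$
Hence $R_n^*\le\sup_{\mathcal F}\mathcal R_n(\lambda,f)\le P_n$. For large $n$ we have $\lambda\in\Lambda_n$, and $nP_n\to\infty$. Theorem 1 therefore bounds the maximal risk of $f_n^\star$ by $(1+o(1))P_n$.

## 3. The lower bound in Theorem 2

We use the van Trees inequality [14], a standard route to Pinsker-type bounds [15]. In a regular one-parameter model with Fisher information at most $I$ per observation, a smooth compactly supported prior with Fisher information $J$ has Bayes quadratic risk at least $1/(nI+J)$.

As in [5], the base density has heavy tails. We also make it, after weighting, nearly flat on a long interval. On that interval, convolution acts almost diagonally on the trigonometric basis.

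Fix $\delta\in(0,1/8)$. All statements below are for large $n$. Constants may depend on $\delta$, except those in terms written $O(\delta)$.

### 3.1 A general bound

Fix a smooth $\chi$ with $\mathbf 1_{[0,1]}\le\chi\le\mathbf 1_{[-\delta,1+\delta]}$. Let $k,T,v_0$ depend on $n$ and satisfy
$$k\to\infty,\qquad T\to\infty,\qquad T\le k^{O(1)},\qquad |a|(T+|v_0|)=o(\log k).$$
Put $\chi_T(v)=\chi((v-v_0)/T)$. Enumerate as $e_1,\dots,e_N$ the functions
$$\sqrt{2/T}\cos(tv),\qquad\sqrt{2/T}\sin(tv),\qquad t\in\tfrac{2\pi}T\mathbb Z\cap[\delta k,(1-\delta)k].$$
Let $t_j$ be the frequency of $e_j$. Then $N\asymp Tk$. On $[v_0,v_0+T]$, the $e_j$ are orthonormal and orthogonal to constants.

Set $\psi_j=\chi_T(e_j-d_j)$, with the constant $d_j$ chosen so that $\int e^{-av}\psi_j\,dv=0$. Repeated integration by parts gives $\max_j|d_j|=O(k^{-p})$ for every $p$.

Call a sequence of positive densities $\varphi_0$ *admissible* if $h_0=e^{av}\varphi_0$ satisfies the following three conditions:

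1. $\|h_0\|_{H^s}\to0$.
2. For some fixed $\epsilon>0$, $h_0\ge k^{\epsilon-s}T^{-1/2}$ on $\operatorname{supp}\chi_T$.
3. If $a\ne0$, then $\int e^{2av}\varphi_0\le(1-\delta+o(1))\kappa$.

Define a seminorm $\mathcal I$ by the equality in
$$\mathcal I(u)^2=\int\frac{|(e^{-a\,\cdot}u)*G|^2}{\varphi_0*G}\le\int\frac{e^{-2av}|u(v)|^2}{\varphi_0(v)}\,dv . \tag{7}$$
The inequality follows from Cauchy–Schwarz inside the convolution. It shows that $\mathcal I(d_j\chi_T)=O(k^{-p})$ for every $p$.

**Lemma 3.** Let $\varphi_0$ be admissible. Suppose that $0<\nu_j^2\le Ck^{-2s-1}/T$ and $\sum_jt_j^{2s}\nu_j^2\le(1-3\delta)L$. Then
$$R_n^*\ge(1-\delta-o(1))\sum_j\frac1{n\,\mathcal I(\psi_j)^2+\nu_j^{-2}} .$$

*Proof.* Choose an even, smooth, compactly supported density with variance at most 1 and Fisher information at most $1+\delta$. A smoothly truncated Gaussian will do. Let the variables $\theta_j/\nu_j$ be i.i.d. with this density. Put $h_\theta=h_0+\sum_j\theta_j\psi_j$ and $S=\sum_j\theta_je_j$.

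*Sobolev norm.* Let $\Gamma$ be the Gram matrix of the functions $\chi_Te_j$ in $H^s$. The Fourier transform of $\chi_Te_j$ is a sum of two terms with moduli $\sqrt{T/2}\,|\hat\chi(T(t\pm t_j))|$. Since $\hat\chi$ decays rapidly, we have, uniformly in the indices,
$$\Gamma_{jj}=(\|\chi\|_2^2+o(1))\,t_j^{2s},\qquad|\Gamma_{ij}|\le Ck^{2s}(1+T|t_i-t_j|)^{-2}.$$
As $\|\chi\|_2^2\le1+2\delta$, the quadratic form $\|\chi_TS\|_{H^s}^2$ has mean at most $(1-\delta)L$. Its variance is at most $C\max_j\nu_j^4\sum_{i,j}\Gamma_{ij}^2=O(1/(Tk))$.

*Positivity.* The trigonometric polynomial $S$ has period $T$. By Bernstein's inequality $\|S'\|_\infty\le k\|S\|_\infty$, the norm $\|S\|_\infty$ is at most twice the maximum of $|S|$ on a grid of $O(Tk)$ points. Hoeffding's inequality then gives
$$\mathbb P\big(\|S\|_\infty>\tfrac\delta4k^{\epsilon-s}T^{-1/2}\big)\le CTk\exp(-k^{2\epsilon}/C)\to0 .$$

The terms involving $d_j$ are negligible in both norms. So the set
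$$\Omega=\big\{\theta\text{ in the prior's support}:\ \|h_\theta\|_{H^s}^2\le(1-\tfrac\delta2)L,\ \ |h_\theta-h_0|\le\tfrac\delta2h_0\big\}$$
has prior probability $1-o(1)$.

*Conditioning.* Let $\Omega_j$ be the projection of $\Omega$ that deletes coordinate $j$. Changing $\theta_j$ within its support changes $h_\theta$ by $O((Tk)^{-1/2})$ in $H^s$, and by $O(k^{-s-1/2}/T)$ in sup-norm. Hence, whenever $\theta_{-j}\in\Omega_j$, every value of $\theta_j$ gives
$$\|h_\theta\|_{H^s}^2\le L,\qquad|h_\theta-h_0|\le\delta h_0 .$$
For these $\theta$, the function $e^{-av}h_\theta$ is a probability density. It satisfies the moment constraint by condition 3, so it corresponds to a member of $\mathcal F$. The observation density is affine in $\theta_j$, and its Fisher information for $\theta_j$ is at most $\mathcal I(\psi_j)^2/(1-\delta)$.

Given an estimator $\tilde h$, put $\tilde\theta_j=\int_{v_0}^{v_0+T}(\tilde h-h_0)e_j$. Bessel's inequality gives $\|\tilde h-h_\theta\|_2^2\ge\sum_j(\tilde\theta_j-\theta_j)^2$. The maximal risk is therefore at least
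$$\sum_j\mathbb E\Big[\mathbf 1\{\theta_{-j}\in\Omega_j\}\,\mathbb E_\theta(\tilde\theta_j-\theta_j)^2\Big].$$
Apply the van Trees inequality conditionally on $\theta_{-j}$, and use $\mathbb P(\theta_{-j}\in\Omega_j)\ge\mathbb P(\Omega)$. $\square$

### 3.2 Wave packets

Let $M(D)u$ denote the function with Fourier transform $M\hat u$. Put
$$\Psi_t(v)=T^{-1/2}\chi_T(v)e^{-itv},\qquad[u]_W^2=\int|u(v)|^2\Big(1+\frac{(v-v_0)^2}{W^2}\Big)dv .$$

**Lemma 4.** Let $M\in C^1(\mathbb R)$ satisfy $|M(t)|\le C\langle t\rangle^{-\gamma}$ and $|M'(t)|\le C\langle t\rangle^{\alpha-\gamma}$. Uniformly for $t\in[\delta k,k]$ and $W\ge\max(T,k^\alpha)$,
$$[M(D)\Psi_t-M(t)\Psi_t]_T\le Ck^{\alpha-\gamma}/T,\qquad[M(D)\Psi_t]_W\le Ck^{-\gamma}.$$
The same holds for any Schwartz window in place of $\chi$, with constants proportional to a fixed Schwartz seminorm of the window.

*Proof.* By translation, assume $v_0=0$. Then $2\pi[u]_W^2=\|\hat u\|_2^2+W^{-2}\|\hat u'\|_2^2$. At $t'=t+y/T$ we have $\hat\Psi_t(t')=T^{1/2}\hat\chi(y)$. Peetre's inequality and the mean value theorem give, for a fixed $p$,
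$$|M(t')|\le Ck^{-\gamma}\langle y\rangle^p,\qquad T|M(t')-M(t)|+|M'(t')|\le Ck^{\alpha-\gamma}\langle y\rangle^p .$$
Insert these bounds, and use the product rule and the rapid decay of $\hat\chi$ and $\hat\chi'$. $\square$

### 3.3 The base density

Fix a smooth positive probability density $\rho$ that is at least $1-3\delta$ on $[-\delta,1+\delta]$ and is a constant multiple of $y^{-2}$ for large $|y|$. Put $\rho_W(v)=W^{-1}\rho((v-v_0)/W)$. For $z\in\mathbb C$ and $t\in[\delta k,k]$,
$$\int\frac{|u|^2}{\rho_W}\le CW[u]_W^2,\qquad\int\frac{2(\operatorname{Re}z\Psi_t)^2}{\rho_T}\le(1+O(\delta))\,T|z|^2. \tag{8}$$
The second bound uses $2\cos^2x=1+\cos2x$, where the oscillating term contributes $o(T)|z|^2$.

Since $\log\rho$ is Lipschitz and $T\to\infty$, there is a fixed $u_0$ such that
$$\int_{|u|\le u_0}\rho_T(v-u)\,G_{2a}(du)\ge(1-\delta)\,\mathbb EU^{2a}\,\rho_T(v)\qquad\text{for all }v. \tag{9}$$

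In the rest of this section, $\alpha=0$ when $c\ne1$.

**Lemma 5.** Under the assumptions of Theorem 2, one can choose $T$, $v_0$ and an admissible $\varphi_0$ such that $T/k^\alpha\to\infty$ and, for all $j$,
$$\mathcal I(\psi_j)^2\le(1+O(\delta))\,T|m(t_j)|^2/\sigma^2. \tag{10}$$

*Proof.* We may replace $\psi_j$ by $\chi_Te_j$. This function equals $\sqrt2\operatorname{Re}(z\Psi_t)$ with $t=t_j$ and $|z|=1$.

*Case $c=1$.* Take $v_0=0$, $T=k^\vartheta$ with $\alpha<\vartheta<2s$, and $\varphi_0=\rho_T$. Then $\|h_0\|_{H^s}=O(T^{-1/2})$, and $h_0\ge1/(2T)$ on $\operatorname{supp}\chi_T$. Since $\vartheta<2s$, the density is admissible. By (9), $\varphi_0*G\ge(1-\delta)\rho_T$.

Let $\zeta$ be smooth, compactly supported, and equal to 1 on an interval so large that $M=(1-\zeta)m$ is $C^1$. Then
$$\Psi_t*G=M(D)\Psi_t+(\zeta(D)\Psi_t)*G. \tag{11}$$
Lemma 4, applied to $M$ and to $\zeta$, gives
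$$[M(D)\Psi_t-m(t)\Psi_t]_T+[\zeta(D)\Psi_t]_T=o(k^{-\gamma}).$$
By (7) and (8), $\Psi_t*G-m(t)\Psi_t$ has norm $o(\sqrt T\,k^{-\gamma})$ in $L^2(1/(\varphi_0*G))$. The second bound in (8) and (A) now give (10).

*Case $c\ne1$.* Take $T=(\log k)^{1/3}$ and $v_0=T^2\operatorname{sgn}a$. With $\phi$ the standard normal density, put
$$\varphi_1(v)=\frac{(1-\delta)\kappa\,\rho_T(v)}{1+e^{2av}},\qquad\varphi_0(v)=\varphi_1(v)+\Big(1-\int\varphi_1\Big)\phi(v+v_0).$$
Substituting $v=v_0+Ty$, dominated convergence shows that $\int\varphi_1\to0$. So $\varphi_0$ is a density.

We check admissibility. The function $e^{av}\varphi_1$ is a constant multiple of $\rho_T/\cosh(av)$. It tends to 0 in $H^s$, because $\rho_T$ and each of its derivatives are $O(1/T)$. It is at least $k^{-o(1)}$ on $\operatorname{supp}\chi_T$. Also $\int e^{2av}\varphi_1\le(1-\delta)\kappa$. The Gaussian term contributes $O(e^{-av_0})=o(1)$ to both the norm and the moment. Thus $\varphi_0$ is admissible.

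Since $1/(1+e^{2a(v-u)})=e^{2au}/(e^{2au}+e^{2av})$, inequality (9) gives
$$(\varphi_0*G)(v)\ge\frac{(1-\delta)^2\sigma^2\rho_T(v)}{e^{2av}+C}.$$
Moreover $e^{av}\,((e^{-a\,\cdot}u)*G)(v)=(u*G_a)(v)$. Consequently
$$(1-\delta)^2\sigma^2\,\mathcal I(u)^2\le\int\frac{|m(D)u|^2}{\rho_T}+C\int\frac{|m_0(D)(e^{-a\,\cdot}u)|^2}{\rho_T}. \tag{12}$$

For $u=\chi_Te_j$, Lemma 4 and (8) bound the first integral by $(1+O(\delta))T|m(t_j)|^2$.

For the second integral, $e^{-av}\Psi_t$ is $e^{-av_0}$ times a wave packet with window $e^{-aTy}\chi(y)$. The Schwartz seminorms of this window are $O(e^{2|a|T})$. By Lemma 4 for $m_0$ and by (8), the second integral is at most
$$CTe^{-2|a|T^2+4|a|T}k^{-2\gamma}=o(Tk^{-2\gamma}).$$
This proves (10). $\square$

### 3.4 End of the proof

Take $k=k_n$ and the parameters of Lemma 5. Set
$$\sigma_j^2=\frac{\sigma^2}{nT|m(t_j)|^2}\asymp\frac{k^{-2s-1}}T,\qquad\nu_j^2=(1-4\delta)\,\sigma_j^2\big((k/t_j)^s-1\big).$$
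Between consecutive frequencies, $\log|m|$ varies by $O(k^\alpha/T)=o(1)$. The mesh is $2\pi/T$, and each frequency occurs twice. So for every positive continuous function $F$ on $[\delta,1-\delta]$,
$$\sum_j\sigma_j^2F(t_j/k)=(1+o(1))\frac{\sigma^2}{\pi n}\int_{\delta k}^{(1-\delta)k}\frac{F(t/k)}{|m(t)|^2}dt .$$
By (1), this gives $\sum_jt_j^{2s}\nu_j^2\le(1-3\delta)L$. Lemmas 3 and 5 then yield
$$R_n^*\ge(1-O(\delta))\sum_j\sigma_j^2\big(1-(t_j/k)^s\big)\ge(1-O(\delta))P_n .$$
In the last step, the omitted ranges $[0,\delta k]$ and $[(1-\delta)k,k]$ contribute $O(\delta)k^\beta/n=O(\delta)P_n$. Letting $n\to\infty$ and then $\delta\to0$ proves Theorem 2. $\square$

## 4. Proof of Theorem 3

We give $m$ a rapidly rotating phase. The phase does not affect the $L^2$ norm of the deconvolution kernel, but it reduces the sup-norm. A nonlinear estimator can exploit this because the target has integral one.

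We use van der Corput's lemma [16, Ch. VIII]. If $\Theta$ is real and smooth, with $|\Theta''|\ge\Lambda$ on an interval $I$, then for smooth $u$,
$$\Big|\int_Ie^{i\Theta}u\Big|\le C\Lambda^{-1/2}\Big(\sup_I|u|+\int_I|u'|\Big). \tag{13}$$

**The error law.** Let $\Phi(t)=t|t|^\alpha$, so that $|\Phi''(t)|\asymp|t|^{\alpha-1}$. Fix an even smooth $\zeta$ with $\mathbf 1_{[-1,1]}\le\zeta\le\mathbf 1_{[-2,2]}$. Put
$$w_j(t)=\big(\zeta(2^{-j}t)-\zeta(2^{1-j}t)\big)|t|^{-\gamma}e^{i\Phi(t)},\qquad w=\sum_{j\ge1}w_j=(1-\zeta)|t|^{-\gamma}e^{i\Phi}.$$
Let $g_j$ be the inverse Fourier transform of $w_j$. It is real because $\Phi$ is odd.

Both $w_j$ and $w_j''$ are $e^{i\Phi}$ times an amplitude. The sup-norm and total variation of these amplitudes are $O(2^{-j\gamma})$ and $O(2^{j(2\alpha-\gamma)})$, respectively. Applying (13) to both, with phase $\Phi(t)-tv$, gives
$$|g_j(v)|\le C2^{-j\alpha p}\min\{1,2^{2j\alpha}v^{-2}\},\qquad p=\frac{2\gamma+\alpha-1}{2\alpha}>1 .$$
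Fix $0<b<\min(1,p-1)$. The minimum above is at most $C2^{j\alpha(1+b)}\langle v\rangle^{-1-b}$. Hence $\sum_{j\ge1}|g_j(v)|\le C\langle v\rangle^{-1-b}$.

The symmetric stable density $g_0$ with characteristic function $e^{-|t|^b}$ satisfies $g_0(v)\asymp\langle v\rangle^{-1-b}$. Also $w(0)=0$. So $g_0+\epsilon_0\sum_{j\ge1}g_j$ is a probability density for all small $\epsilon_0>0$. Take it as the density of $\log U$. Then
$$m(t)=e^{-|t|^b}+\epsilon_0w(t).$$
A zero of $m$ requires $e^{i\Phi(t)}=-1$. This holds at countably many $t$, and each of them excludes at most one value of $\epsilon_0$. Choose $\epsilon_0$ so that $m$ has no zeros. Then (A) and (D$_\alpha$) hold, and $|t|^\gamma|m(t)|\to\epsilon_0$.

**Upper bound.** Since $c=1$, the function $h=\varphi$ is a probability density. For $1\le k\le n$, put
$$K(v)=\frac1{2\pi}\int_{-k}^k\frac{e^{-itv}}{m(t)}dt,\qquad\tilde h(v)=\frac1n\sum_iK(v-\log Y_i).$$
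Then $\|\mathbb E\tilde h-h\|_2^2\le Lk^{-2s}$.

The function $1/m$ differs from $\epsilon_0^{-1}|t|^\gamma e^{-i\Phi(t)}\mathbf 1_{|t|\ge1}$ by an integrable function. Apply (13) on dyadic intervals and sum. Since $2\gamma+1-\alpha>0$, this gives
$$\|K\|_\infty\le H:=Ck^{(2\gamma+1-\alpha)/2}.$$

Let $S(v)=n^{-1}\sum_i\varepsilon_iK(v-\log Y_i)$, with independent random signs $\varepsilon_i$. Let $\ell=\max(2,\log n)$. The spectrum of $S$ lies in $[-k,k]$, so Nikolskii's inequality gives $\|S\|_\infty\le Ck^{1/\ell}\|S\|_\ell$, with $C$ absolute. Khintchine's inequality gives
$$\mathbb E\|S\|_\ell^\ell\le\ell^{\ell/2}\,\mathbb E\int\Big(n^{-2}\sum_iK(v-\log Y_i)^2\Big)^{\ell/2}dv\le\Big(\frac{\ell H^2}n\Big)^{\ell/2}\frac{\|K\|_2^2}{H^2}.$$
The quantity $k\|K\|_2^2/H^2$ is at most a power of $n$, so its $\ell$-th root is bounded. By symmetrisation,
$$\mathbb E\|\tilde h-\mathbb E\tilde h\|_\infty\le2\,\mathbb E\|S\|_\infty\le CH\sqrt{\log n/n},$$
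uniformly in $h$.

Let $\check h$ be the $L^2$-projection of $\tilde h$ onto the closed convex set $\{u\in L^2:u\ge0,\ \int u\le1\}$, which contains $h$. Since $\|\check h-h\|_1\le2$,
$$\|\check h-h\|_2^2\le\int(\tilde h-h)(\check h-h)\le2\|\tilde h-\mathbb E\tilde h\|_\infty+\|\mathbb E\tilde h-h\|_2\,\|\check h-h\|_2 .$$
It follows that
$$\mathbb E\|\check h-h\|_2^2\le Lk^{-2s}+Ck^{(2\gamma+1-\alpha)/2}\sqrt{\log n/n}.$$
Choosing $k=(n/\log n)^{1/(4s+2\gamma+1-\alpha)}$ gives the upper bound.

**Lower bound.** Use the construction of Section 3 with a fixed $\delta$. For $0<\vartheta<2s$, take
$$k=n^{1/(2s+\vartheta+2\gamma+1-\alpha)},\qquad T=k^\vartheta,\qquad W=k^\alpha\ge T,\qquad v_0=0,\qquad\varphi_0=\tfrac12(\rho_T+\rho_W).$$
This density is admissible, as in Lemma 5. We have $\varphi_0\ge\rho_W/2$, and (9) with $W$ in place of $T$ gives $\varphi_0*G\ge\rho_W/4$. The decomposition (11), the bounds (7) and (8), and the second estimate of Lemma 4 give
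$$\mathcal I(\psi_j)^2\le CWk^{-2\gamma},\qquad\text{so that}\qquad n\,\mathcal I(\psi_j)^2\le CTk^{2s+1}.$$
Apply Lemma 3 with $\nu_j^2=c_0k^{-2s-1}/T$, where $c_0>0$ is small. There are $N\asymp Tk$ terms, so $R_n^*\ge c_1k^{-2s}$ for some $c_1>0$. Taking $\vartheta$ close to $2s$ proves Theorem 3. $\square$
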